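\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\la}{\lambda}
\newcommand{\xiN}{\bar\xi^N}

\begin{document}

\title[The Durrett--Remenik system in $\R^d$]
{A short proof of the hydrodynamic limit\\
for the Durrett--Remenik system in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atar characterized the hydrodynamic limit of the Durrett--Remenik
branching-selection system in $\R^d$ as the unique solution of an
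integro-differential free boundary problem. We give a short, self-contained
proof. The living particles are the $N$ fittest among all those that have ever
lived, and keeping the fittest unit of mass is a Lipschitz operation. This turns
the free boundary problem into an ordinary differential equation in $L^1$, with
which the particle system can be compared directly. No tightness, coupling or
auxiliary particle system is needed. For birth kernels that are discontinuous
in the parent's position, the convergence can fail, and we determine exactly
when it holds.
\end{abstract}

\keywords{Branching-selection systems, hydrodynamic limits, free boundary problems}
\subjclass[2020]{35R35, 60J80, 82C22}

\maketitle

\section{Introduction}

Consider $N$ motionless particles in $\R^d$, placed initially at random points
$x^1,\dots,x^N$. Each reproduces at rate $1$, independently of everything else,
and the child of a particle at $y$ is placed according to a probability density
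$\rho(y,\cdot)$. Fitness is measured by a function $F:\R^d\to\R$. Immediately
after each birth, the least fit of the $N+1$ particles, possibly the child, is
discarded. The rule for breaking ties will not matter. Write $\xiN_t$ for the
empirical measure of the particles alive at time $t$, and $\ell^N_t$ for the
lowest fitness among them.

Durrett and Remenik \cite{DR} showed, for $d=1$ and $F(x)=x$, that the limit of
$\xiN$ as $N\to\infty$ solves an integro-differential free boundary problem
(FBP). Atar \cite{Atar} treated general $d$, $F$ and $\rho$, and proved
uniqueness for the FBP, which also repaired the uniqueness claim of \cite{DR}.
The purpose of this paper is to give a simpler proof of his theorem. One point
in its statement, concerning kernels that are discontinuous in the parent's
position, needs a correction; see Remark~\ref{rem:compare}.

The model belongs to a family of systems in which selection produces a free
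boundary. Brownian members of the family are studied in \cite{CDGP,DFPS} on the
line and in \cite{BBNP} in higher dimension, and systems in which particles are
removed from the most crowded locations in \cite{AMS,AMW}. Two methods recur.
One traps the system between simpler ones, in which selection takes place at
discrete times or at a prescribed boundary. The other combines tightness with
uniqueness for the limit equation. The proof in \cite{Atar}, which is the only
one we know in this generality, uses both. It establishes tightness, surrounds
$\ell^N$ by random step functions, couples the system with two branching systems
killed at these step functions, applies to them a law of large numbers from
\cite{FM}, and removes the discretization by a stability estimate. Existence
for the FBP is obtained from the particle limit.

We use neither method. Since the particles do not move and $\ell^N$ never
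decreases, the population at time $t$ consists of the $N$ fittest particles
that have appeared by time $t$. We therefore take as the unknown the measure of
\emph{all} particles, living or discarded. Its evolution has no removal term,
and the population is recovered from it by a single cut. One elementary lemma
about cuts then drives the proofs of existence, uniqueness and convergence.

Several ingredients have precedents. Cutting off excess mass at discrete times
is central to \cite{CDGP,DFPS,DR}. Expressing a measure-valued state as a
continuous function of its cumulative input is the idea behind the Skorokhod
map for priority queues in \cite{ABKR}. Our Lemma~\ref{lem:cut} is a variant of
the equal-mass inequality by which Atar proves uniqueness
\cite[Lemma 3.2]{Atar}; the difference is that ours applies to atomic measures,
one test function at a time. The roles of the two positivity hypotheses below
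are also taken from \cite[Lemmas 3.1 and 3.3]{Atar}. Comparing a jump process
with a Lipschitz differential equation by a martingale bound and a Gronwall
iteration is the method of Kurtz \cite{Kurtz} (see also \cite{DN}), and
estimating the mean error for each test function separately is customary for
particle filters \cite{CD}.

Section~\ref{sec:main} contains the assumptions, the result and an outline.
The proof occupies \S\ref{sec:proof}. The appendix justifies the correction
mentioned above and is not used in the proof.

\smallskip
{\it Notation.}
Let $\R_+=[0,\infty)$. The space $\calP(\R^d)$ of probability measures carries
the weak topology, and $D(\R_+,\cdot)$ denotes c\`adl\`ag paths with the
Skorokhod topology. For a finite signed measure $\mu$, write
$\mu(f)=\int f\,d\mu$, and let $\|\mu\|$ be the total variation norm. Test
functions are always Borel. A function in $L^1=L^1(\R^d)$ is identified with the
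measure of which it is the density, so $\|\cdot\|$ is also the $L^1$ norm. Set
\[
Pf(x)=\int\rho(x,y)f(y)\,dy,\qquad P^*v(x)=\int v(y)\rho(y,x)\,dy .
\]
Then $|f|\le1$ implies $|Pf|\le1$, and $\|P^*v\|\le\|v\|$, with equality if
$v\ge0$. Finally, $U_a=\{x:F(x)>a\}$, and $S(a,c)$ is the set of $x$ for which
$F(x)$ lies strictly between $a$ and $c$, in either order.

\section{Assumptions and main result}\label{sec:main}

\subsection{Assumptions and macroscopic dynamics}
The following hypotheses are those of \cite[Assumption 2.1]{Atar}.

\begin{assumption}\label{assn}
(i) $F$ is continuous and unbounded from above and from below, and all its
level sets are Lebesgue null.

(ii) The Borel kernel $\rho$ satisfies $\rho(x,y)\le\tilde c\,\tilde\rho(y-x)$
for some constant $\tilde c$ and probability density $\tilde\rho$. The functions
$\rho(x,\cdot)$, $x\in\R^d$, are uniformly equicontinuous. For every $a$,
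$P1_{U_a}>0$ on $U_a$.

(iii) $(\xiN_0,\ell^N_0)$ converges in probability to a deterministic pair
$(\xi_0,\la_0)\in\calP(\R^d)\times\R$. The measure $\xi_0$ has a bounded density
$u_0$, which is continuous on $U_{\la_0}$ and zero on $\{F<\la_0\}$. Whenever
$\la_0\le a<c$, one has $\xi_0(S(a,c))>0$.
\end{assumption}

We record two consequences. First, $\rho$ is bounded: by (ii), there is $r>0$
such that $\rho(x,\cdot)\ge\rho(x,y)-1$ on the ball of radius $r$ about $y$, for
all $x,y$, while $\rho(x,\cdot)$ has integral $1$. Second, by (iii) and the
portmanteau theorem,
\begin{equation}\label{eq:port}
\E|(\xiN_0-\xi_0)(g)|\to0\quad\text{if $g$ is bounded and continuous at a.e.\ point.}
\end{equation}
By (i), this covers $g1_{U_a}$ and $g1_{S(a,c)}$ for bounded continuous $g$.

We say that the initial data are \emph{compatible} with $\rho$ if
\begin{equation}\label{eq:comp}
\E|(\xiN_0-\xi_0)(1_{U_a}Pf)|\to0
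\quad\text{whenever $a\ge\la_0$ and $|f|\le1_{U_a}$.}
\end{equation}
This is automatic if $\rho$ is continuous in its first variable, and in
particular if $\rho(x,y)$ depends only on $y-x$. Indeed, $Pf$ is then continuous
by Scheff\'e's lemma, and \eqref{eq:port} applies. It is also automatic, for any
$\rho$, if the $x^i$ are i.i.d.\ with law $\xi_0$.

Let $\calX$ consist of the pairs $(u,\ell)$ such that $\ell\in D(\R_+,\R)$,
the function $u:\R^d\times\R_+\to\R_+$ is bounded on each $\R^d\times[0,T]$, and
$u$ and $\partial_tu$ are continuous on $\{(x,t):F(x)>\ell_t\}$. Write
$u_t=u(\cdot,t)$. The FBP asks for $(u,\ell)\in\calX$ with initial value
$(u_0,\la_0)$ such that, for all $t>0$,
\begin{equation}\label{eq:fbp}
\begin{cases}
\partial_tu(x,t)=P^*u_t(x)&\text{if }F(x)>\ell_t,\\
u(x,t)=0&\text{if }F(x)\le\ell_t,\\
\int u(x,t)\,dx=1.
\end{cases}
\end{equation}

\subsection{Main result}

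\begin{theorem}\label{thm}
Under Assumption~\ref{assn} the following hold.

(a) The FBP \eqref{eq:fbp} has exactly one solution $(u,\ell)$, and $\ell$ is
continuous and strictly increasing.

(b) Let $\xi_t(dx)=u(x,t)\,dx$. If $\rho$ is continuous, or more generally if
\eqref{eq:comp} holds, then $(\xiN,\ell^N)\to(\xi,\ell)$ in probability, locally
uniformly in time, and hence in $D(\R_+,\calP(\R^d))\times D(\R_+,\R)$.
\end{theorem}

The next statement, proved in the appendix, shows that no generality is lost
in part~(b).

\begin{proposition}\label{prop}
Under Assumption~\ref{assn}, the convergence in Theorem~\ref{thm}(b) implies
\eqref{eq:comp}. There are data that satisfy Assumption~\ref{assn} but not
\eqref{eq:comp}.
\end{proposition}

\begin{remark}\label{rem:compare}
Theorem 2.2 of \cite{Atar} asserts (a), with $\ell$ nondecreasing, and the
convergence in (b). It does not mention \eqref{eq:comp}. If the uniform
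continuity of $\rho$ assumed there is meant in both variables, then
\eqref{eq:comp} is automatic and Theorem~\ref{thm} gives the whole statement.
If it is meant in the second variable only, as its wording suggests and as in
Assumption~\ref{assn}(ii), then the convergence can fail, by
Proposition~\ref{prop}, and Theorem~\ref{thm} proves it in every case in which
it is true.
\end{remark}

\subsection{Proof outline}
Let $\Gamma v$ be the fittest unit of mass of a density $v$. The density $v_t$
of all particles that have appeared by time $t$ should satisfy
\begin{equation}\label{eq:ode}
v_t=u_0+\int_0^tP^*\Gamma v_s\,ds,
\end{equation}
and the living ones should have density $u_t=\Gamma v_t$.

(a) {\it Cuts} (\S\ref{sec:cut}). The sets $U_a$ are nested. Hence the error
made by cutting a measure at a wrong level has one sign, and its norm equals
the error in the total mass.

(b) {\it Existence and uniqueness} (\S\ref{sec:fbp}). It follows that $\Gamma$
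is Lipschitz, so \eqref{eq:ode} has a unique solution. We check that
\eqref{eq:ode} is equivalent to the FBP.

(c) {\it Convergence} (\S\ref{sec:conv}). By (a), the random level $\ell^N_t$
can be replaced by the deterministic level $\ell_t$, at the cost of one more
test function. What remains is a linear integral inequality.

\section{Proof of main result}\label{sec:proof}

\subsection{Cuts}\label{sec:cut}
A probability measure $\mu$ is called a \emph{cut at level $a$} of a finite
positive measure $\beta$ if
\[
1_{\{F>a\}}\beta\le\mu\le1_{\{F\ge a\}}\beta .
\]

\begin{lemma}\label{lem:cut}
Let $\mu$ be a cut of $\beta$ at level $a$. Let $\beta'$ be a finite positive
measure with $\beta'(U_c)=1$, and put $\mu'=1_{U_c}\beta'$ and
$\Delta=\beta-\beta'$. Then
\[
\beta(S(a,c))\le\|\mu-\mu'-1_{U_c}\Delta\|=|\Delta(U_c)| .
\]
\end{lemma}

\begin{proof}
The measure in the middle is $\nu=\mu-1_{U_c}\beta$. It is nonnegative if
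$a\le c$ and nonpositive if $a>c$. Hence
$\|\nu\|=|\nu(\R^d)|=|1-\beta(U_c)|=|\Delta(U_c)|$. On $S(a,c)$ it coincides
with $\beta$ in the first case and with $-\beta$ in the second.
\end{proof}

Let $\calV=\{v\in L^1:v\ge u_0\text{ a.e.}\}$, a closed subset of $L^1$. For
$v\in\calV$, Assumption~\ref{assn}(i) and (iii) show that
$a\mapsto\int_{U_a}v$ is continuous and strictly decreasing on $[\la_0,\infty)$.
It is at least $1$ at $\la_0$ and tends to $0$ at infinity. So it equals $1$ at
a unique level $\Lambda(v)\ge\la_0$, and we set $\Gamma v=v1_{U_{\Lambda(v)}}$.
Lemma~\ref{lem:cut} gives, for $v,v'\in\calV$,
\begin{equation}\label{eq:lip}
\|\Gamma v-\Gamma v'\|\le2\|v-v'\|,\qquad
\xi_0\big(S(\Lambda(v),\Lambda(v'))\big)\le\|v-v'\| .
\end{equation}
By the second bound and the positivity in Assumption~\ref{assn}(iii), $\Lambda$
is continuous.

\subsection{Existence and uniqueness}\label{sec:fbp}
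The right side of \eqref{eq:ode} maps $C([0,T],\calV)$ into itself. By
\eqref{eq:lip}, it is a contraction with constant $1/2$ for the complete metric
$\sup_{t\le T}e^{-4t}\|v_t-v'_t\|$. Thus \eqref{eq:ode} has a unique solution
$v\in C(\R_+,\calV)$. We use the pointwise version
$v(x,t)=u_0(x)+\int_0^tP^*\Gamma v_s(x)\,ds$, and define
\[
\ell_t=\Lambda(v_t),\qquad D_t=U_{\ell_t},\qquad
u(x,t)=v(x,t)1_{D_t}(x)\quad(t>0),
\]
with $u(\cdot,0)=u_0$. Thus $\xi_t=u_t=\Gamma v_t$ as measures, for all $t\ge0$.

\begin{lemma}\label{lem:exist}
The pair $(u,\ell)$ solves the FBP, and $\ell$ is continuous and strictly
increasing.
\end{lemma}

\begin{proof}
Clearly $\ell$ is continuous and $\ell_0=\la_0$. The function
$\partial_tv(x,t)=P^*u_t(x)$ is bounded by $\sup\rho$, and it is jointly
continuous because
\[
|P^*u_t(x)-P^*u_s(x')|\le\sup_y|\rho(y,x)-\rho(y,x')|+\|u_t-u_s\|\sup\rho .
\]
On the relatively open set $\{(x,t):F(x)>\ell_t\}$, we have $u=v$ and $u_0(x)$
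is continuous. Hence $(u,\ell)\in\calX$ and \eqref{eq:fbp} holds.

Since $v_t$ is nondecreasing in $t$, so is $\ell_t$. If $\ell$ were equal to a
constant $a$ on $[s,t]$, with $s<t$, then
$0=\int_{U_a}(v_t-v_s)=\int_s^t\xi_r(P1_{U_a})\,dr$. This is impossible, since
$\xi_r(U_a)=1$ for these $r$ and $P1_{U_a}>0$ on $U_a$.
\end{proof}

\begin{lemma}\label{lem:uniq}
Every solution $(w,m)$ of the FBP equals $(u,\ell)$.
\end{lemma}

\begin{proof}
Put $m^*_t=\sup_{s\le t}m_s$ and $z(x,t)=u_0(x)+\int_0^tP^*w_s(x)\,ds$. Then
$z\in C(\R_+,\calV)$, and $z$ is nondecreasing in $t$. Integrating the first
line of \eqref{eq:fbp} gives
\begin{equation}\label{eq:wz}
w(x,t)=z(x,t)\qquad\text{if }F(x)>m^*_t .
\end{equation}
As $w_t$ has mass $1$, it follows that $\Lambda(z_t)\le m^*_t$. Suppose that
$\Lambda(z_t)<a<m^*_t$ for some $a$, and let $\sigma=\inf\{s:m_s>a\}$. Right
continuity gives $0<\sigma\le t$ and $m^*_\sigma=m_\sigma\ge a$. So, by
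\eqref{eq:wz} at time $\sigma$,
\[
1=\int_{U_{m_\sigma}}w_\sigma=\int_{U_{m_\sigma}}z_\sigma\le\int_{U_a}z_t<1,
\]
which is absurd. Thus $\Lambda(z_t)=m^*_t$. Now \eqref{eq:wz} yields
$w_t\ge\Gamma z_t$, and both have mass $1$, so $w_t=\Gamma z_t$ a.e. Therefore
$z$ solves \eqref{eq:ode}. Consequently $m^*=\ell$ and $w_t=u_t$ a.e.\ for each
$t$, and so $z=v$ at every point.

If $m_t<m^*_t$ for some $t$, right continuity would make $m^*=\ell$ constant on
an interval to the right of $t$, contrary to Lemma~\ref{lem:exist}. Hence
$m=\ell$, and $w=u$ everywhere by \eqref{eq:wz} and the second line of
\eqref{eq:fbp}.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}\label{sec:conv}
Part (a) is contained in the last two lemmas. For part (b), assume
\eqref{eq:comp}. Let $\beta^N_t$ give mass $1/N$ to the position of each initial
particle and of each particle born by time $t$, whether or not it has been
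discarded. Set
\[
\Delta^N_t=\beta^N_t-v_t,\qquad A^N_t=\Delta^N_t-\Delta^N_0 .
\]
Thus $\Delta^N_0=\xiN_0-\xi_0$ is the initial error, and $A^N_t$ is the error in
the births.

A child with fitness below the current minimum is discarded at once, so $\ell^N$
is nondecreasing. A particle discarded at a time $s\le t$ therefore has fitness
at most $\ell^N_s\le\ell^N_t$, whereas those alive at time $t$ have fitness at
least $\ell^N_t$. In other words, \emph{$\xiN_t$ is a cut of $\beta^N_t$ at
level $\ell^N_t$}. Apply Lemma~\ref{lem:cut} with $\beta'=v_t$ and $c=\ell_t$.
Since $\xiN_0\le\beta^N_t$, we obtain, for $|f|\le1$,
\begin{align}
|(\xiN_t-\xi_t)(f)|&\le|\Delta^N_t(1_{D_t}f)|+|\Delta^N_t(D_t)|,\label{eq:xi}\\
\xiN_0\big(S(\ell^N_t,\ell_t)\big)&\le|\Delta^N_t(D_t)|.\label{eq:ell}
\end{align}

At time $s$, children are born into a set $B$ at rate $N\xiN_{s-}(P1_B)$. Hence,
for $|f|\le1$,
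\[
M^N_t(f)=(\beta^N_t-\beta^N_0)(f)-\int_0^t\xiN_s(Pf)\,ds
\]
is a martingale with predictable quadratic variation
$N^{-1}\int_0^t\xiN_s(P(f^2))\,ds\le t/N$. Subtracting \eqref{eq:ode} gives
\begin{equation}\label{eq:mart}
A^N_t(f)=M^N_t(f)+\int_0^t(\xiN_s-\xi_s)(Pf)\,ds .
\end{equation}
Together with \eqref{eq:xi}, this shows that
\begin{equation}\label{eq:key}
\E|A^N_t(f)|\le\sqrt{t/N}
+\int_0^t\Big(\E|\Delta^N_s(1_{D_s}Pf)|+\E|\Delta^N_s(D_s)|\Big)ds .
\end{equation}

\begin{lemma}\label{lem:births}
If $t\ge0$ and $|f|\le1_{D_t}$, then $\E|A^N_t(f)|\to0$.
\end{lemma}

\begin{proof}
It suffices to show, by induction on $k\ge1$, that
\[
\limsup_N\E|A^N_t(f)|\le\frac{(2t)^k}{k!}
\qquad\text{for all $t\ge0$ and all $|f|\le1_{D_t}$.}
\]
For $k=1$ this holds because $A^N_t$ is the difference of two positive measures,
each of expected mass $t$. Suppose that it holds for $k$, and substitute
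$\Delta^N_s=\Delta^N_0+A^N_s$ in \eqref{eq:key}. For each $s\le t$, the two terms
involving $\Delta^N_0$ tend to zero, by \eqref{eq:comp} (note that
$D_t\subset D_s$) and by \eqref{eq:port}. The induction hypothesis applies to
the two terms involving $A^N_s$. The integrand is at most $4+4t$, so Fatou's
lemma gives
\[
\limsup_N\E|A^N_t(f)|\le\int_0^t2\,\frac{(2s)^k}{k!}\,ds
=\frac{(2t)^{k+1}}{(k+1)!}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}(b)]
All limits here are in probability. Fix $t>0$. For continuous $f$ with
$|f|\le1$, Lemma~\ref{lem:births} and \eqref{eq:port} give
$\Delta^N_t(1_{D_t}f)\to0$, and in particular $\Delta^N_t(D_t)\to0$. So
$\xiN_t\to\xi_t$ by \eqref{eq:xi}. Next let $0<\delta<\ell_t-\la_0$. On the event
$|\ell^N_t-\ell_t|\ge\delta$, \eqref{eq:ell} implies
\[
\min_{\pm}\xiN_0\big(S(\ell_t,\ell_t\pm\delta)\big)\le|\Delta^N_t(D_t)| .
\]
The left side tends to a positive constant and the right side to zero. Hence
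$\ell^N_t\to\ell_t$. At $t=0$, both convergences hold by assumption.

It remains to make the convergence uniform on $[0,T]$. The number $J^N_t$ of
births by time $t$ is a Poisson process of rate $N$. For $s\le t$, using
\eqref{eq:lip} for the second bound,
\begin{equation}\label{eq:time}
\|\xiN_t-\xiN_s\|\le2(J^N_t-J^N_s)/N,\qquad\|\xi_t-\xi_s\|\le2(t-s).
\end{equation}
Let $t_j=jT/n$, and let $d_{\rm L}$ be the L\'evy--Prokhorov metric, which is
dominated by the total variation norm. By \eqref{eq:time} and the monotonicity
of $\ell^N$ and $\ell$,
\begin{align*}
\sup_{t\le T}d_{\rm L}(\xiN_t,\xi_t)
&\le\max_{j\le n}d_{\rm L}(\xiN_{t_j},\xi_{t_j})
+\frac2N\max_{j<n}(J^N_{t_{j+1}}-J^N_{t_j})+\frac{2T}n,\\
\sup_{t\le T}|\ell^N_t-\ell_t|
&\le\max_{j\le n}|\ell^N_{t_j}-\ell_{t_j}|+\max_{j<n}(\ell_{t_{j+1}}-\ell_{t_j}).
\end{align*}
As $N\to\infty$, the right sides tend to $4T/n$ and
$\max_{j<n}(\ell_{t_{j+1}}-\ell_{t_j})$. Both vanish as $n\to\infty$.
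\end{proof}

\begin{remark}
The argument also gives a rate when the $x^i$ are i.i.d.\ with law $\xi_0$. The
continuous function $\eta(t)=\sup_{|f|\le1}\E|\Delta^N_t(f)|$ then has
$\eta(0)\le N^{-1/2}$, so \eqref{eq:key} gives
$\eta(t)\le(1+\sqrt t)N^{-1/2}+2\int_0^t\eta(s)\,ds$. By Gronwall's lemma and
\eqref{eq:xi},
\[
\sup_{|f|\le1}\E|(\xiN_t-\xi_t)(f)|\le2(1+\sqrt t)\,e^{2t}N^{-1/2}.
\]
\end{remark}

\appendix

\section{Proof of Proposition \ref{prop}}

{\it Necessity of \eqref{eq:comp}.}
Assume that $(\xiN,\ell^N)\to(\xi,\ell)$ in probability in the Skorokhod
topology. The limit is continuous, so convergence holds at every fixed time.
Limits of random variables below are in probability. Lemma~\ref{lem:cut},
\eqref{eq:mart} and \eqref{eq:time} remain available, as they do not rely on
\eqref{eq:comp}.

The function $\ell$ is unbounded. Indeed, if $\ell\le a$ at all times, then
$u_s\ge u_01_{U_a}$ for all $s$. This gives
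$1\ge\int_{U_a}v_t\ge t\,\xi_0(1_{U_a}P1_{U_a})$ for all $t$, although the
coefficient of $t$ is positive. So every $U_a$, $a\ge\la_0$, is one of the sets
$D_t$, and we must show that $\Delta^N_0(1_{D_t}Pf)\to0$ when $|f|\le1_{D_t}$.

Let $C_t$ be the set of continuous functions, bounded by $1$ in absolute value,
with compact support in the open set $D_t$. Given $|f|\le1_{D_t}$, choose
$f_n\in C_t$ with $f_n\to f$ a.e. For $|x|\le r$ and $R>0$,
\[
P|f-f_n|(x)\le\sup\rho\int_{|y|\le r+R}|f-f_n|\,dy
+2\tilde c\int_{|y|>R}\tilde\rho\,dy .
\]
Thus $P|f-f_n|\to0$ boundedly and locally uniformly. Since $\xiN_s\to\xi_s$,
\begin{equation}\label{eq:approx}
\lim_n\limsup_N\E\big[(\xiN_s+\xi_s)(P|f-f_n|)\big]=0,\qquad s\ge0.
\end{equation}

We claim that
\begin{equation}\label{eq:A}
A^N_t(f)\to0\qquad\text{for all $t\ge0$ and $|f|\le1_{D_t}$.}
\end{equation}
If $f\in C_t$, then with probability tending to one, $F>\ell^N_t$ on the support
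of $f$. On this event $\Delta^N_t(f)=(\xiN_t-\xi_t)(f)$, and \eqref{eq:A}
follows. The general case follows from \eqref{eq:approx}, Fatou's lemma and the
bound
$\E|A^N_t(f-f_n)|\le\int_0^t\E[(\xiN_s+\xi_s)(P|f-f_n|)]\,ds$.

Now let $f\in C_t$. Then $f\in C_{t+h}$ for all small $h>0$, so \eqref{eq:A} and
\eqref{eq:mart} give
\[
\frac1h\int_t^{t+h}(\xiN_s-\xi_s)(Pf)\,ds\to0 .
\]
By \eqref{eq:time}, this average differs from $(\xiN_t-\xi_t)(Pf)$ by at most
$4h$ in mean. Hence $(\xiN_t-\xi_t)(Pf)\to0$. Lemma~\ref{lem:cut} gives
\[
|\Delta^N_t(1_{D_t}Pf)|\le|(\xiN_t-\xi_t)(Pf)|+|\Delta^N_t(D_t)|,
\]
and the last term tends to zero by \eqref{eq:port} and \eqref{eq:A}. Subtracting
$A^N_t(1_{D_t}Pf)$, which tends to zero by \eqref{eq:A}, we obtain
$\Delta^N_0(1_{D_t}Pf)\to0$. This extends to all $|f|\le1_{D_t}$ by
\eqref{eq:approx} with $s=0$. The variables are bounded, so \eqref{eq:comp}
follows.

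\smallskip
{\it An example.}
Let $d=1$, $F(x)=x$, $\la_0=0$ and $u_0(x)=e^{-x}1_{\{x>0\}}$. Let $\phi$ and
$\Phi$ be the standard normal density and distribution function, and put
\[
\rho(x,y)=\phi\big(y-x-1_{\mathbb Q}(x)\big),\qquad x^i=\lceil NY_i\rceil/N,
\]
where the $Y_i$ are i.i.d.\ with density $u_0$. Assumption~\ref{assn} holds,
with $\tilde c\,\tilde\rho=\phi+\phi(\cdot-1)$. For $a=0$ and $f=1_{U_0}$ we have
$Pf(x)=\Phi(x+1_{\mathbb Q}(x))$. All the $x^i$ are positive rationals, so
\[
\xiN_0(1_{U_0}Pf)\to\int_0^\infty\Phi(x+1)e^{-x}dx
>\int_0^\infty\Phi(x)e^{-x}dx=\xi_0(1_{U_0}Pf),
\]
and \eqref{eq:comp} fails.\qed

\end{document}
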